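\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\conv}{{\mathrm{conv}}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Sharp Loomis-Whitney-type inequalities]{Sharp Loomis-Whitney-type inequalities for all intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40; secondary: 52A20, 52A39}
\keywords{intrinsic volume, cross-polytope, Loomis-Whitney inequality, Betke-McMullen conjecture, mixed volume, shadow system}

\begin{abstract}
For every $m=1,\dots,n-1$, the best constant is found in the inequality that bounds the square of the intrinsic volume $V_m(K)$ of a compact convex set $K$ in $\R^n$ from below by the sum of the squares of the $m$th intrinsic volumes of its projections on the coordinate hyperplanes. For $m\le n-2$, the only nontrivial extremal sets are the regular coordinate cross-polytopes. This solves a problem of Campi, Gardner, and Gronchi, who obtained the weaker inequality without squares for $m=1$. The sharp upper bound for $V_m(K)$ conjectured by Campi and Gronchi is also proved, with its equality cases. Both bounds extend to coordinate subspaces of any dimension and confirm conjectures of Betke and McMullen.
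\end{abstract}

\maketitle

\section{Introduction}

According to the Loomis-Whitney inequality \cite{LW}, a compact convex set $K$ in $\R^n$ satisfies
$$
V_n(K)^{n-1}\le\prod_{i=1}^nV_{n-1}(K|e_i^\perp),
$$
where $K|e_i^\perp$ is the projection of $K$ on the $i$th coordinate hyperplane. (Notation is explained in Section~\ref{prelim}.) The same projections give no positive lower bound for the volume. For an intrinsic volume $V_m$ with $1\le m\le n-1$, however, the numbers $V_m(K|e_i^\perp)$ control $V_m(K)$ from both sides.

The study of such bounds began in 1983 with Betke and McMullen \cite{BM}. They settled the case $m=n-1$ and conjectured that the extremal sets are boxes on one side and regular cross-polytopes on the other; see \cite[Conjecture~3]{BM} and the account in \cite{CGG}, which we follow. With $C^n=\conv\{\pm e_1,\dots,\pm e_n\}$, the inequalities in question for hyperplanes are
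\begin{equation}\label{introupper}
V_m(K)\le\frac1{n-m}\sum_{i=1}^nV_m(K|e_i^\perp)
\end{equation}
and
\begin{equation}\label{introlower}
V_m(K)\ge\frac{V_m(C^n)}{nV_m(C^{n-1})}\sum_{i=1}^nV_m(K|e_i^\perp).
\end{equation}
Campi and Gronchi \cite{CG} also conjectured \eqref{introupper} and established it for $m=1$ and for zonoids. The case $m=1$ of \eqref{introlower} is the main theorem of Campi, Gardner, and Gronchi \cite[Theorem~4.1]{CGG}. To our knowledge, both inequalities have remained open for $2\le m\le n-2$.

In \cite[Problem~7.3]{CGG} it is asked whether regular cross-polytopes are still extremal when the projections enter quadratically, that is, whether
\begin{equation}\label{introsquare}
V_m(K)^2\ge c(n,m)\sum_{i=1}^nV_m(K|e_i^\perp)^2,\qquad
c(n,m)=\frac1n\left(\frac{V_m(C^n)}{V_m(C^{n-1})}\right)^2.
\end{equation}
By the Cauchy-Schwarz inequality, \eqref{introsquare} implies \eqref{introlower}. It was known only for $m=n-1$, where $c(n,n-1)=1$; see \cite[Theorem~3.5]{CGG}. For $m\le n-2$, an inequality of this form was proved with a smaller constant in \cite[Theorem~6.1]{CGG}, and for zonoids with the constant $1/(n-m)$ in \cite[Theorem~5.1]{CGG}. Later work on reverse and dual Loomis-Whitney inequalities has gone in other directions, such as choosing the coordinate frame to suit $K$ \cite{AB,CGrG} and uniform cover inequalities for volume \cite{BGL,Lia}.

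In Theorem~\ref{main} we prove \eqref{introsquare} for all $n$ and $m$. We also show that if $m\le n-2$ and $\dim K\ge m$, then equality holds only for regular coordinate cross-polytopes. In Theorem~\ref{upper} we prove \eqref{introupper} for all $n$ and $m$ and find its equality cases. Corollary~\ref{subspaces} carries both results over to coordinate subspaces of every dimension from $m$ to $n-1$.

The proof of \eqref{introlower} for $m=1$ in \cite{CGG} depends on the linearity of $V_1(K)$ in the support function of $K$. Our substitute for the support function is a function $\Theta_K(x)$, a mixed volume of $C^n$ and the image of $K$ under the diagonal matrix with entries $x_1,\dots,x_n$. Its Gaussian averages over $\R^n$ and over $e_i^\perp$ are the same multiple of $V_m(K)$ and $V_m(K|e_i^\perp)$, respectively. Only the homogeneity of $\Theta_K$ and two monotonicity properties are then needed, and the resulting analytic inequality is proved by a maximum principle and induction on $n$.

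Section~\ref{prelim} collects notation and the results that we quote, and Section~\ref{gauss} introduces $\Theta_K$. The lower and upper bounds are proved in Sections~\ref{lowersec} and~\ref{uppersec}. Some consequences are drawn in Section~\ref{other}, and two questions are raised in Section~\ref{problems}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and basic facts}
Let $o$ be the origin, $e_1,\dots,e_n$ the standard basis, $B^n$ the unit ball, and $S^{n-1}$ the unit sphere of $\R^n$. Put $\one=(1,\dots,1)$ and $\R^n_+=[0,\infty)^n$. If $J\subset\{1,\dots,n\}$, then $\R^J$ is the span of the $e_j$, $j\in J$. The orthogonal projection of a set or point $A$ on a subspace $E$ is $A|E$. For $x\in\R^n$, $D_x$ is the diagonal matrix with entries $x_1,\dots,x_n$. In every dimension we write
$$
d\gamma(x)=e^{-|x|^2/2}\,dx,
$$
without a normalizing factor. The words \emph{increasing} and \emph{decreasing} are meant in the weak sense.

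Compact convex sets are assumed nonempty. A \emph{coordinate box} is a product of $n$ compact intervals, some of which may be points. A \emph{regular coordinate cross-polytope} is a set $z+\alpha C^n$ with $z\in\R^n$ and $\alpha>0$.

Our reference for convexity is \cite{Sch}. We write $V(K,m;L,n-m)$ for the mixed volume with $m$ entries $K$ and $n-m$ entries $L$, and similarly for mixed area measures. Thus $V_m(K)$ is a positive multiple of $V(K,m;B^n,n-m)$, it is positive exactly when $\dim K\ge m$, and $S_m(K,\cdot)=S(K,m;B^n,n-m-1;\cdot)$. We have
\begin{equation}\label{mixedint}
V(K_1,\dots,K_{n-1},M)=\frac1n\int_{S^{n-1}}h_M(u)\,dS(K_1,\dots,K_{n-1};u),
\end{equation}
where $h_M$ is the support function of $M$.

Two cases of \cite[Theorem~5.3.1]{Sch} will be used. If $\dim E=n-m$ and $K$ lies in a translate of $E^\perp$, then
\begin{equation}\label{flat}
\binom nmV(K,m;L,n-m)=V_m(K)V_{n-m}(L|E).
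\end{equation}
Also, if $V'$ denotes mixed volume in $e_j^\perp$, then
\begin{equation}\label{segment}
V(K_1,\dots,K_{n-1},[-e_j,e_j])=\frac2nV'(K_1|e_j^\perp,\dots,K_{n-1}|e_j^\perp).
\end{equation}

If $K$ is a polytope, or if $\dim K=m$, then the support of $S_m(K,\cdot)$ consists of the unit vectors in the normal cones of the $m$-dimensional faces of $K$. Here $K$ counts as a face of itself.

\subsection{Results from the literature}
In the next three statements, $1\le m\le n-1$ and $K$ and $L$ are compact convex sets in $\R^n$. The first is a special case of Shephard's theorem \cite{She} that mixed volumes are convex along shadow systems.

\begin{prop}\label{shephard}
The function $x\mapsto V(D_xK,m;L,n-m)$ on $\R^n$ is convex in each variable separately.
\end{prop}

The second is Klain's injectivity theorem \cite{Kla}; see also \cite[Section~6.4]{Sch}.

\begin{prop}\label{klain}
Suppose that a real valuation on the compact convex sets in $\R^n$ is continuous, translation invariant, even, and homogeneous of degree $m$. If it vanishes on all sets of dimension at most $m$, then it vanishes identically.
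\end{prop}

The third, due to Goodey and Schneider \cite{GS} (see also \cite[Section~4.5]{Sch}), is needed only for the equality condition in Theorem~\ref{main}.

\begin{prop}\label{goodey}
If $\dim K\ge m+1$ and the support of $S_m(K,\cdot)$ is contained in a finite union of $(n-m)$-dimensional subspaces, then $K$ is a polytope.
\end{prop}

\section{A Gaussian formula for intrinsic volumes}\label{gauss}

Let $1\le m\le n$. From now on, $k=n-m$. For a compact convex set $K$ in $\R^n$ and $x\in\R^n$, define
$$
\nu_m(K)=\frac{n!}{2^km!}V(K,m;C^n,k)\qquad\text{and}\qquad\Theta_K(x)=\nu_m(D_xK).
$$
If all the coordinates of $x$ are positive, let $L_x=D_x^{-1}C^n$. Then $h_{L_x}(u)=\max_i|u_i|/x_i$ and
\begin{equation}\label{dual}
\Theta_K(x)=\frac{n!}{2^km!}\,x_1\cdots x_n\,V(K,m;L_x,k).
\end{equation}
When $m=n$, we have $\Theta_K(x)=V_n(K)x_1\cdots x_n$ on $\R^n_+$. When $m=1$, $\Theta_K(x)$ is twice the average of the numbers $h_K(\pm x_1,\dots,\pm x_n)$.

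\begin{lem}\label{theta}
\emph{(i)} The function $\Theta_K$ is continuous and positively homogeneous of degree $m$. If $\dim K\ge m$, it is positive in the interior of $\R^n_+$.

\emph{(ii)} On $\R^n_+$, $\Theta_K(x)$ is convex and increasing in each variable $x_i$, and $\Theta_K(x)/x_i$ is decreasing in $x_i>0$.

\emph{(iii)} If $m<n$, the restriction of $\Theta_K$ to $e_i^\perp$ is the function $\Theta_{K|e_i^\perp}$ formed in the space $e_i^\perp=\R^{n-1}$.

\emph{(iv)} For $x\in\R^n_+$, $\Theta_{C^n}(x)$ is $2^m/m!$ times the product of the $m$ largest coordinates of $x$.
\end{lem}

\begin{proof}
Part (i) is clear, as is the case $m=n$, so let $m<n$. The symmetry of $C^n$ makes $\Theta_K$ even in each variable. It is convex in each variable by Proposition~\ref{shephard}, and therefore increasing on $\R^n_+$. Since $L_x$ shrinks as $x_i$ grows, the rest of (ii) follows from \eqref{dual} and continuity.

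With $\nu_0=1$, the definition of $\nu_j$ says that
$$
V_n(M+\ee C^n)=\sum_{j=0}^n\frac{(2\ee)^{n-j}}{(n-j)!}\,\nu_j(M).
$$
If $M\subset\R^{n-1}$, the left-hand side equals $2\int_0^\ee V_{n-1}(M+sC^{n-1})\,ds$. Comparing coefficients shows that $\nu_m(M)$ has the same value in $\R^{n-1}$ as in $\R^n$, which gives (iii).

For (iv), note that $\nu_m(C^n)=2^m/m!$, and suppose that $x_1\ge\dots\ge x_n>0$. By (ii) and (iii),
$$
\Theta_{C^n}(x)\ge\Theta_{C^m}(x_1,\dots,x_m)=\frac{2^m}{m!}x_1\cdots x_m.
$$
On the other hand, raising $x_{m+1},\dots,x_n$ to $x_m$ and then lowering $x_1,\dots,x_{m-1}$ to $x_m$, we obtain from (ii) that
$$
\Theta_{C^n}(x)\le\frac{x_1\cdots x_m}{x_m^m}\,\Theta_{C^n}(x_m\one)=\frac{2^m}{m!}x_1\cdots x_m.
$$
Symmetry and continuity complete the proof.
\end{proof}

Tsirelson \cite{Tsi} expressed $V_m(K)$ through the expected volume of the image of $K$ under an $m\times n$ Gaussian matrix. The next formula is in the same spirit, but involves only $n$ Gaussian variables, one for each coordinate. The facet-by-facet integration in its proof is a standard device in the theory of random polytopes.

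\begin{thm}\label{formula}
If $1\le m\le n$ and $K$ is a compact convex set in $\R^n$, then
\begin{equation}\label{key}
\int_{\R^n_+}\Theta_K\,d\gamma=\left(\frac\pi2\right)^{k/2}V_m(K).
\end{equation}
\end{thm}

\begin{proof}
The case $m=n$ is immediate, so let $k\ge1$. As functions of $K$, both sides are continuous, translation invariant, even valuations, homogeneous of degree $m$. (On the left, continuity follows by dominated convergence.) By Proposition~\ref{klain}, we may assume that $K\subset E^\perp$ for some $k$-dimensional subspace $E$. In view of \eqref{flat} and \eqref{dual}, we must show that
\begin{equation}\label{expected}
\int_{\R^n_+}V_k(L_x|E)\,x_1\cdots x_n\,d\gamma(x)=\frac{(2\pi)^{k/2}}{k!}.
\end{equation}

Put $w_i=e_i|E$, so that $L_x|E=\conv\{\pm w_i/x_i:1\le i\le n\}$ and $\xi\cdot w_i=\xi_i$ for $\xi\in E$. For $|I|=k$, let $d_I$ be the absolute value of the determinant in $E$ of the vectors $w_i$, $i\in I$. The Cauchy-Binet theorem gives $\sum_Id_I^2=1$.

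If $d_I>0$ and $\ee\in\{-1,1\}^I$, there is a unique $\xi\in E$ with $\xi_i=\ee_ix_i$ for $i\in I$. For almost all $x$, none of these finitely many vectors $\xi$ satisfies $|\xi_j|=x_j$ for an index $j\notin I$. For such $x$, the facets of $L_x|E$ are exactly the simplices $\conv\{\ee_iw_i/x_i:i\in I\}$ for which $|\xi_j|<x_j$ for all $j\notin I$, and each arises from just one pair $(I,\ee)$. The convex hull of $o$ and this facet has volume $d_I/(k!\prod_{i\in I}x_i)$.

Now $\xi$ does not depend on the $x_j$ with $j\notin I$, and $\int_{|\xi_j|}^\infty se^{-s^2/2}\,ds=e^{-\xi_j^2/2}$. Hence the contribution of $I$ to the left-hand side of \eqref{expected} is
$$
\frac{d_I}{k!}\sum_\ee\int_{\R^I_+}e^{-|\xi|^2/2}\prod_{i\in I}dx_i
=\frac{d_I^2}{k!}\int_Ee^{-|\xi|^2/2}\,d\xi=\frac{(2\pi)^{k/2}}{k!}\,d_I^2,
$$
because the map $\xi\mapsto(\xi_i)_{i\in I}$ from $E$ to $\R^I$ has Jacobian $d_I$. Summing over $I$ proves \eqref{expected}.
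\end{proof}

\begin{cor}\label{local}
If $1\le m\le n-1$, there is a constant $a=a(n,m)>0$ such that for every compact convex set $K$ in $\R^n$ and every continuous $f$ on $S^{n-1}$,
$$
\int f\,dS_m(K,\cdot)=a\int_{\R^n_+}\left(\int f\,dS(K,m;L_x,k-1;\cdot)\right)x_1\cdots x_n\,d\gamma(x).
$$
\end{cor}

\begin{proof}
Apply \eqref{dual} and \eqref{key}, with $m+1$ in place of $m$, to $K+\ee M$, and compare the terms linear in $\ee$. By \eqref{mixedint}, this gives the formula for $f=h_M$. In particular, both sides are finite when $f=1$. The general case follows since differences of support functions are dense in $C(S^{n-1})$.
\end{proof}

\section{The lower bound: Cross-polytopes}\label{lowersec}

Recall that $c(n,m)$ is defined in \eqref{introsquare}.

\begin{thm}\label{main}
Let $1\le m\le n-1$ and let $K$ be a compact convex set in $\R^n$. Then
\begin{equation}\label{maineq}
V_m(K)^2\ge c(n,m)\sum_{i=1}^nV_m(K|e_i^\perp)^2.
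\end{equation}
When $m\le n-2$, equality holds if and only if $\dim K<m$ or $K$ is a regular coordinate cross-polytope.
\end{thm}

Four lemmas precede the proof. The first three lead to the inequality and the fourth deals with equality. Throughout, $m\ge1$ is fixed and the dimension $n\ge m$ varies.

For $t\ge0$, let
$$
F_m(t)=e^{-mt^2/2}\qquad\text{and}\qquad F_n(t)=\int_t^\infty e^{-s^2/2}F_{n-1}(s)\,ds,\quad n>m.
$$
For $v=t^2\ge0$, let
$$
P_n(v)=e^{nv/2}F_n(t),\qquad H_n(v)=-\frac{tF_n'(t)}{F_n(t)},\qquad\psi_n(v)=H_n(v)-nv.
$$
These functions are continuous on $[0,\infty)$ and smooth on $(0,\infty)$. Note that $\psi_n(0)=0$ and $\psi_n(v)=-2vP_n'(v)/P_n(v)$ for $v>0$. Also, $P_m=1$ and $\psi_m=0$.

\begin{lem}\label{onevar}
The function $\psi_n$ is increasing and concave, and $\psi_n(v)\to n-m$ as $v\to\infty$. If $n>m$, then $P_n$ is convex and strictly decreasing, the function $A_n=1+\psi_n-\psi_{n-1}$ satisfies $A_n\ge1$, and
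\begin{equation}\label{ode}
2vH_n'(v)=H_n(v)A_n(v),\qquad v>0.
\end{equation}
\end{lem}

\begin{proof}
Let $n>m$. A change of variable gives
$$
P_n(v)=\frac12\int_0^\infty(v+w)^{-1/2}P_{n-1}(v+w)e^{-nw/2}\,dw.
$$
By induction and H\"older's inequality, $P_n$ is strictly decreasing and log-convex. Hence $\psi_n\ge0$ and $\psi_n(v)/v$ is decreasing. Since
$$
v^{k/2}(v+w)^{-1/2}=\left(\frac v{v+w}\right)^{k/2}(v+w)^{(k-1)/2},
$$
induction also shows that $v^{k/2}P_n(v)$ is increasing and bounded. Its logarithmic derivative is $(k-\psi_n(v))/(2v)$, so
\begin{equation}\label{limsup}
\psi_n\le k\qquad\text{and}\qquad\limsup_{v\to\infty}\psi_n(v)=k.
\end{equation}

From the definition of $F_n$ we get $H_n(v)=\sqrt v\,P_{n-1}(v)/P_n(v)$, and logarithmic differentiation yields \eqref{ode}. Products and tail integrals of log-concave functions are log-concave (see \cite{Pre}), so $F_n$ is log-concave. Thus $-F_n'(t)/F_n(t)=P_{n-1}(v)/P_n(v)$ is increasing, which means that $\psi_n\ge\psi_{n-1}$, or $A_n\ge1$.

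We prove concavity by induction. Assume that $\psi_{n-1}$ is concave, and write $H=H_n$ and $A=A_n$. Then $A''\ge\psi_n''=H''$. By \eqref{ode}, $H'>0$, and $A\le2$ because $H(v)/v$ is decreasing. Differentiating \eqref{ode}, we find that
$$
HA'=(2-A)H'+2vH''\ge2vH''.
$$
Multiplication by $2H'/H=A/v$ turns this into $2H'A'\ge2AH''$. Differentiating \eqref{ode} twice, we therefore obtain
$$
2vH'''=(A-4)H''+2H'A'+HA''\ge(3A+H-4)H''.
$$
It follows that the product of $H''$ and a positive integrating factor is increasing. So if $\psi_n''(v_0)>0$ for some $v_0>0$, then $\psi_n$ is strictly convex on $[v_0,\infty)$. Being bounded, it is then strictly decreasing there, contrary to \eqref{limsup}. Hence $\psi_n$ is concave. A nonnegative concave function on $[0,\infty)$ is increasing, and the limit is given by \eqref{limsup}.
\end{proof}

Let $\cM_n$ be the class of continuous functions $\Theta:\R^n_+\to[0,\infty)$, positive in the interior of $\R^n_+$, such that
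\begin{enumerate}
\item[(a)] $\Theta$ is increasing in each variable;
\item[(b)] $\Theta(x)/x_i$ is decreasing in $x_i>0$, for each $i$;
\item[(c)] $\Theta(\lambda x)\le\lambda^m\Theta(x)$ for $\lambda\ge1$.
\end{enumerate}
Such functions have polynomial growth. By Lemma~\ref{theta}, $\Theta_K\in\cM_n$ when $\dim K\ge m$. We allow inequality in (c) so that, for $n>m$, fixing one variable at a positive value $s$ produces a member of $\cM_{n-1}$. Indeed,
$$
\Theta(\lambda x',s)\le\Theta(\lambda x',\lambda s)\le\lambda^m\Theta(x',s).
$$
For $\Theta\in\cM_n$ and $y\in\R^n_+$, define
$$
T(y)=\int_{y+\R^n_+}\Theta\,d\gamma\qquad\text{and}\qquad
U(y)=\frac1{T(y)}\int_{y+\R^n_+}|x|^2\Theta(x)\,d\gamma(x).
$$
Both functions are continuously differentiable on $\R^n_+$.

\begin{lem}\label{moment}
If $n\ge m$, $\Theta\in\cM_n$, and $y\in\R^n_+$, then
\begin{equation}\label{momenteq}
U(y)\le n+m+|y|^2+\psi_n\left(|y|^2/n\right).
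\end{equation}
\end{lem}

\begin{proof}
We start with two observations. The mean of $s^2$ with respect to the weight $se^{-s^2/2}$ on $[y_i,\infty)$ is $y_i^2+2$. By Chebyshev's integral inequality, this mean does not increase when the weight is multiplied by a positive decreasing function. Applying this in each variable and using (b), we get
\begin{equation}\label{crude}
U(y)\le|y|^2+2n.
\end{equation}
Next, put $\omega_i=-\partial_iT/T\ge0$. By (c), for $\lambda\ge1$,
$$
T(\lambda y)\le\lambda^{n+m}\int_{y+\R^n_+}\Theta(x)e^{-\lambda^2|x|^2/2}\,dx,
$$
with equality at $\lambda=1$. Taking right derivatives there gives
\begin{equation}\label{scaling}
\sum_{i=1}^ny_i\omega_i(y)\ge U(y)-n-m.
\end{equation}
Equality holds in \eqref{scaling} if $\Theta$ is homogeneous of degree $m$.

When $n=m$, \eqref{momenteq} is \eqref{crude}. Let $n>m$ and assume the lemma in dimension $n-1$. Suppose that
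$$
\Delta(y)=U(y)-n-m-H_n\left(|y|^2/n\right)
$$
takes a positive value. By \eqref{crude} and Lemma~\ref{onevar}, $\limsup_{|y|\to\infty}\Delta(y)\le0$, and by \eqref{scaling}, $\Delta(o)\le0$. Therefore $\Delta$ attains a maximum $\delta>0$ at some $y\ne o$. Fix this $y$ and put $v=|y|^2/n$.

Consider an index $i$ with $y_i>0$. Let $U_i$ be the mean of $|x|^2$ with respect to the weight $\Theta(x)e^{-|x|^2/2}$ on the facet $x_i=y_i$ of $y+\R^n_+$. The quotient rule gives $\partial_iU=\omega_i(U-U_i)$, so the condition $\partial_i\Delta(y)=0$ reads
\begin{equation}\label{critical}
\omega_i(y)\left(U(y)-U_i\right)=\frac{2y_i}nH_n'(v).
\end{equation}
Apply the inductive hypothesis to $\Theta$ with its $i$th variable fixed at $y_i$, and then use the concavity of $\psi_{n-1}$. With $\beta=\psi_{n-1}'(v)/(n-1)\ge0$, the result is
\begin{align*}
U_i&\le n-1+m+|y|^2+\psi_{n-1}\left(v-\frac{y_i^2-v}{n-1}\right)\\
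&\le n-1+m+|y|^2+\psi_{n-1}(v)-\beta(y_i^2-v).
\end{align*}
Since $U(y)=n+m+|y|^2+\psi_n(v)+\delta$, we conclude that
\begin{equation}\label{gap}
U(y)-U_i\ge\ell(y_i^2),\qquad\text{where}\quad\ell(s)=\delta+A_n(v)+\beta(s-v).
\end{equation}

By Lemma~\ref{onevar},
$$
\beta v\le\frac{\psi_{n-1}(v)}{n-1}\le\frac{n-1-m}{n-1}<1\le A_n(v).
$$
Thus $\ell$ is an increasing affine function with $\ell(0)>0$, and so $s/\ell(s)$ is concave on $[0,\infty)$. Now combine \eqref{critical}, \eqref{gap}, Jensen's inequality, and \eqref{ode}. Indices with $y_i=0$ contribute nothing to either sum below, and we obtain
$$
\sum_{i=1}^ny_i\omega_i(y)\le\frac{2H_n'(v)}n\sum_{i=1}^n\frac{y_i^2}{\ell(y_i^2)}
\le\frac{2vH_n'(v)}{\ell(v)}=\frac{H_n(v)A_n(v)}{\delta+A_n(v)}<H_n(v).
$$
But by \eqref{scaling}, the left-hand side is at least $H_n(v)+\delta$. This contradiction proves the lemma.
\end{proof}

\begin{lem}\label{tail}
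If $n\ge m$ and $\Theta\in\cM_n$ is homogeneous of degree $m$, then for $y\in\R^n_+$,
$$
\frac{T(y)}{T(o)}\ge\frac{F_n(|y|/\sqrt n)}{F_n(0)}=e^{-|y|^2/2}\,\frac{P_n(|y|^2/n)}{P_n(0)}.
$$
Equality holds when $\Theta=\Theta_{C^n}$ and $y=t\one$, $t\ge0$.
\end{lem}

\begin{proof}
For $\tau>0$, equality in \eqref{scaling} and Lemma~\ref{moment} give
\begin{align*}
-\tau\frac d{d\tau}\log T(\tau y)&=U(\tau y)-n-m\\
&\le H_n\left(\tau^2|y|^2/n\right)=-\tau\frac d{d\tau}\log F_n\left(\tau|y|/\sqrt n\right).
\end{align*}
Divide by $\tau$ and integrate over $(0,1)$ to obtain the inequality.

If $\Theta=\Theta_{C^n}$, then $T(t\one)$ is $n!$ times the integral over $x_1\ge\dots\ge x_n\ge t$. Use Lemma~\ref{theta}(iv) and integrate in the order $x_1,\dots,x_n$. The first $m$ integrations produce a multiple of $F_m$, and the others follow the recursion defining $F_n$. This yields
\begin{equation}\label{crosstail}
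T(t\one)=\frac{2^mn!}{(m!)^2}F_n(t),
\end{equation}
and the last assertion follows.
\end{proof}

\begin{lem}\label{rigid}
Let $1\le m\le n-2$. If $K$ is a compact convex set in $\R^n$ and $\Theta_K$ is a positive multiple of $\Theta_{C^n}$, then $K$ is a regular coordinate cross-polytope.
\end{lem}

\begin{proof}
Clearly $\dim K\ge m$. For $1\le j\le n-1$, let $\Sigma_j$ be the set of $u\in\R^n$ for which $\max_i|u_i|$ is attained by at least $j+1$ indices. It is the union of the cones with apex $o$ over the $(n-j-1)$-dimensional faces of the cube $[-1,1]^n$.

We first show that $S_m(K,\cdot)$ is supported in $\Sigma_m$. Let $x$ have positive coordinates, let $t$ be the $(m+1)$st largest of them, and put $y_j=\min\{x_j,t\}$. Then $y\in\Sigma_m$ and $L_x\subset L_y$. Write $W=V(K,m;L_x,k)$. By \eqref{dual} and Lemma~\ref{theta}(iv), $W$ depends only on the $k$ smallest coordinates of $x$, so $V(K,m;L_y,k)=W$ as well. The monotonicity of mixed volumes then gives
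\begin{equation}\label{sandwich}
V(K,m;L_x,k-1;L_y,1)=W.
\end{equation}
Lemma~\ref{theta}(iv) also shows that $x_j\Theta_K(x|e_j^\perp)=y_j\Theta_K(x)$ for each $j$. By \eqref{segment}, Lemma~\ref{theta}(iii), and \eqref{dual} in dimensions $n-1$ and $n$,
\begin{equation}\label{segvalue}
V(K,m;L_x,k-1;[-e_j,e_j],1)=\frac{2^km!}{n!}\,\frac{x_j\Theta_K(x|e_j^\perp)}{x_1\cdots x_n}=y_jW.
\end{equation}
From \eqref{mixedint}, \eqref{sandwich}, and \eqref{segvalue}, we see that for each $j$,
$$
\int_{S^{n-1}}\left(\max_i\frac{|u_i|}{y_i}-\frac{|u_j|}{y_j}\right)dS(K,m;L_x,k-1;u)=0.
$$
So on the support of this measure, $(|u_1|,\dots,|u_n|)$ is proportional to $y$, and hence $u\in\Sigma_m$. Since $\Sigma_m$ is closed, Corollary~\ref{local} shows that $S_m(K,\cdot)$ is supported in $\Sigma_m$.

By Proposition~\ref{goodey}, either $\dim K=m$ or $K$ is a polytope. In both cases the normal cone of each $m$-dimensional face of $K$ lies in $\Sigma_m$.

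Next, suppose that $1\le j\le n-2$ and that $N\subset\Sigma_j$ is a closed convex cone of dimension $n-j$. We claim that $N$ lies in the cone over a single $(n-j-1)$-dimensional face of the cube. Indeed, $N$ has the same linear hull as some such face $G$. As $j\ge1$, the only other face of the same dimension with this linear hull is $-G$. The remaining cones meet $N$ in sets of lower dimension, so the cones over $G$ and $-G$ cover $N$. They meet only at $o$, and $N\setminus\{o\}$ is connected because $\dim N\ge2$. This proves the claim.

In particular, the normal cone of an $m$-dimensional face of $K$ contains no line. Therefore $\dim K=n$ and $K$ is a polytope. Suppose that for some $j$ with $m\le j\le n-2$, the normal cones of all $j$-dimensional faces of $K$ lie in $\Sigma_j$. A $(j+1)$-dimensional face of $K$ contains two nonparallel $j$-dimensional faces. By the claim, its normal cone lies in the cones over two different $(n-j-1)$-dimensional faces of the cube, and thus in $\Sigma_{j+1}$.

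By induction, every facet of $K$ has an outer normal in $\{-1,1\}^n$, and the normal cone of every $(n-2)$-dimensional face lies in the cone over an edge of the cube. So the normals of adjacent facets differ in exactly one sign. Each facet has at least $n$ neighbors, so all $n$ sign changes occur. Hence all $2^n$ normals occur, and each facet of $K$ is a simplex, the image of the corresponding facet of $C^n$ under a positive homothety. The homotheties for two adjacent facets map a common face of dimension $n-2\ge1$ onto the same set, so they coincide. Consequently a single homothety maps $C^n$ onto $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\dim K<m$, both sides of \eqref{maineq} vanish, so assume that $\dim K\ge m$. Put $K_i=K|e_i^\perp$, $p_i=V_m(K_i)$, and $p=(p_1,\dots,p_n)$. The projection of $K$ on some $m$-dimensional coordinate subspace is $m$-dimensional, so $p\ne o$. Let $b=p/|p|$.

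For each $i$ with $b_i>0$, let
$$
\Omega_i=\left\{x\in\R^n_+:x_j\ge(x_i/b_i)b_j\text{ for all }j\right\},
$$
and let $T_i$ be the function $T$ associated with $\Theta_{K_i}\in\cM_{n-1}$. The sets $\Omega_i$ cover $\R^n_+$ and overlap in null sets. On $\Omega_i$ we use the estimate
\begin{equation}\label{delete}
\Theta_K(x)\ge\Theta_K(x|e_i^\perp).
\end{equation}
(This plays the role of the passage in \cite{CGG} to the convex hull of the coordinate sections.) Substituting $x_i=\tau b_i$, we get
$$
\int_{\Omega_i}\Theta_K\,d\gamma\ge b_i\int_0^\infty e^{-\tau^2b_i^2/2}\,T_i\left(\tau b|e_i^\perp\right)d\tau.
$$
By Theorem~\ref{formula} and Lemma~\ref{tail} in dimension $n-1$,
\begin{equation}\label{usetail}
T_i\left(\tau b|e_i^\perp\right)\ge\left(\frac\pi2\right)^{(k-1)/2}\frac{p_i\,e^{-\tau^2(1-b_i^2)/2}}{P_{n-1}(0)}\,
P_{n-1}\left(\frac{\tau^2(1-b_i^2)}{n-1}\right).
\end{equation}
Summing over $i$ and using Theorem~\ref{formula} in dimension $n$, we arrive at
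\begin{equation}\label{refined}
V_m(K)\ge|p|\sum_{i=1}^nb_i^2\,q(b_i^2),
\end{equation}
where
$$
q(s)=\frac{\sqrt{2/\pi}}{P_{n-1}(0)}\int_0^\infty e^{-\tau^2/2}P_{n-1}\left(\frac{\tau^2(1-s)}{n-1}\right)d\tau,\qquad0\le s\le1.
$$

If $m=n-1$, then $q=1$. If $m\le n-2$, then $q$ is positive, convex, and strictly increasing by Lemma~\ref{onevar}, so $sq(s)$ is strictly convex. As $\sum_ib_i^2=1$, Jensen's inequality gives
\begin{equation}\label{jensen}
V_m(K)\ge q(1/n)\,|p|.
\end{equation}
When $K=C^n$, we have $b=\one/\sqrt n$, and $x_i$ is the smallest coordinate of each $x\in\Omega_i$. Equality then holds in \eqref{delete} by Lemma~\ref{theta}(iv) and in \eqref{usetail} by Lemma~\ref{tail}, and hence in \eqref{jensen}. Therefore $q(1/n)^2=c(n,m)$, and \eqref{maineq} is proved.

Regular coordinate cross-polytopes give equality by the definition of $c(n,m)$. Conversely, if $m\le n-2$, $\dim K\ge m$, and equality holds, then strict convexity forces $p_1=\dots=p_n>0$. By Lemma~\ref{rigid}, it suffices to prove the following statement for all $n\ge m+1$: \emph{If equality holds in \eqref{maineq} and $p_1=\dots=p_n>0$, then $\Theta_K$ is a positive multiple of $\Theta_{C^n}$.}

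We use induction on $n$. Under the stated hypotheses, $b=\one/\sqrt n$. By continuity, equality holds in \eqref{delete} whenever $x_i$ is the smallest coordinate of $x$, and in \eqref{usetail} for all $\tau\ge0$. We claim that each $\Theta_{K_i}$ is a multiple of $\Theta_{C^{n-1}}$. This is trivial if $n=m+1$.

If $n>m+1$, equality in \eqref{usetail} says that $T_i(t\one)/T_i(o)$ is the same function of $t$ for $K_i$ as for $C^{n-1}$. Differentiate at $t=0$ and apply Lemma~\ref{theta}(iii) and Theorem~\ref{formula}. This gives
$$
\sum_{j\ne i}V_m(K_i|e_j^\perp)=(n-1)\frac{V_m(C^{n-2})}{V_m(C^{n-1})}V_m(K_i)
=\sqrt{\frac{n-1}{c(n-1,m)}}\;V_m(K_i).
$$
By the Cauchy-Schwarz inequality and \eqref{maineq} in dimension $n-1$, the numbers $V_m(K_i|e_j^\perp)$, $j\ne i$, are equal and positive, and $K_i$ gives equality in \eqref{maineq}. The claim now follows from the inductive hypothesis.

By Theorem~\ref{formula}, the multiple is $\alpha=p_i/V_m(C^{n-1})$, which does not depend on $i$. If $x\in\R^n_+$ and $x_i$ is its smallest coordinate, then
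$$
\Theta_K(x)=\Theta_K(x|e_i^\perp)=\alpha\Theta_{C^n}(x|e_i^\perp)=\alpha\Theta_{C^n}(x),
$$
as required.
\end{proof}

The next corollary completes the affirmative answer to \cite[Problem~7.3]{CGG}.

\begin{cor}\label{sections}
If $1\le m\le n-2$ and $K$ is a compact convex set in $\R^n$, then
$$
V_m(K)^2\ge c(n,m)\sum_{i=1}^nV_m(K\cap e_i^\perp)^2,
$$
where $V_m(\emptyset)=0$. Equality holds if and only if $\dim K<m$ or $K=\alpha C^n$ for some $\alpha>0$.
\end{cor}

\begin{proof}
Use Theorem~\ref{main} and the inclusion $K\cap e_i^\perp\subset K|e_i^\perp$. For $K=z+\alpha C^n$, these two sets have the same $m$th intrinsic volume exactly when $z_i=0$.
\end{proof}

\section{The upper bound: Boxes}\label{uppersec}

\begin{thm}\label{upper}
Let $1\le m\le n-1$ and let $K$ be a compact convex set in $\R^n$. Then
\begin{equation}\label{uppereq}
V_m(K)\le\frac1{n-m}\sum_{i=1}^nV_m(K|e_i^\perp).
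\end{equation}
Equality holds if and only if $\dim K<m$, or $K$ lies in a translate of an $m$-dimensional coordinate subspace, or $K$ is a coordinate box.
\end{thm}

\begin{proof}
For $a\in\R^n_+$, let $f(a)=V_m(D_aK)$. By Theorem~\ref{formula},
\begin{equation}\label{fa}
f(a)=\left(\frac2\pi\right)^{k/2}\int_{\R^n_+}\Theta_K(D_ax)\,d\gamma(x).
\end{equation}
Taking $D_ax$ as the variable of integration shows that $f$ is smooth in the interior of $\R^n_+$. It is homogeneous of degree $m$, so Euler's relation gives $\sum_i\partial_if(\one)=mV_m(K)$. It is convex in each variable by Proposition~\ref{shephard}, so
\begin{equation}\label{tangent}
V_m(K|e_i^\perp)=f(\one-e_i)\ge V_m(K)-\partial_if(\one).
\end{equation}
Adding these inequalities proves \eqref{uppereq}.

The listed sets give equality. For a box, this is because $V_m$ is the $m$th elementary symmetric function of the side lengths.

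Conversely, suppose that equality holds and $\dim K\ge m$. Then \eqref{tangent} is an equality, so $f$ is affine on each segment $[\one-e_i,\one]$. The integrand in \eqref{fa} is convex in $a$ on this segment and continuous in $x$, so it is affine there for every $x\in\R^n_+$. Thus $\Theta_K$ is affine in each variable on $\R^n_+$. By homogeneity and Lemma~\ref{theta}(iii),
$$
\Theta_K(x)=\sum_{|J|=m}V_m(K|\R^J)\prod_{j\in J}x_j.
$$
Applying Theorem~\ref{formula} in $\R^S$, we find that
\begin{equation}\label{additive}
V_m(K|\R^S)=\sum_{J\subset S,\ |J|=m}V_m(K|\R^J)
\end{equation}
for every $S\subset\{1,\dots,n\}$ with $|S|\ge m$.

If $\dim K=m$, then also $V_m(K)^2=\sum_JV_m(K|\R^J)^2$, by the Cauchy-Binet theorem. So only one term is nonzero, and $K$ is parallel to the corresponding $\R^J$.

Let $\dim K>m$, and let $R$ be the smallest coordinate box containing $K$. After translating and discarding coordinates, which preserves \eqref{additive}, we may assume that all side lengths of $R$ are positive. Let $|S|=m+1$. By Cauchy's projection formula, \eqref{additive} states that $\sum_{j\in S}|u_j|-1$ has integral zero with respect to the surface area measure of $K|\R^S$ in $\R^S$. That measure is therefore concentrated on the vectors $\pm e_j$.

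It follows that if $\dim(K|\R^S)\ge m$, then $K|\R^S=R|\R^S$. Indeed, dimension $m$ would force a side length of $R$ to vanish, and in dimension $m+1$ the projection is a coordinate box. Some $S$ satisfies $\dim(K|\R^S)\ge m$. If $S$ does, then so does each $(m+1)$-element set sharing $m$ elements with $S$. Hence all do, and \eqref{additive} gives $V_m(K)=V_m(R)$. Since $K\subset R$, Kubota's formula implies that $K|E=R|E$ for almost all $m$-dimensional subspaces $E$, and so $K=R$.
\end{proof}

\section{Other results}\label{other}

Iterating the two theorems gives sharp bounds for coordinate subspaces of any dimension. In the notation of \cite[Conjecture~3]{BM}, the triple $(m,l,n)$ below is $(r,s,d)$.

\begin{cor}\label{subspaces}
Let $1\le m\le l\le n-1$ and let $K$ be a compact convex set in $\R^n$. Then
\begin{align*}
\binom{n-m}{l-m}V_m(K)&\le\sum_{|S|=l}V_m(K|\R^S)\\
&\le\Bigg(\binom nl\sum_{|S|=l}V_m(K|\R^S)^2\Bigg)^{1/2}\le\binom nl\frac{V_m(C^l)}{V_m(C^n)}\,V_m(K).
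\end{align*}
The equality cases of the first inequality are those of Theorem~\ref{upper}. Regular coordinate cross-polytopes give equality in the second and third inequalities. If $m\le n-2$ and $\dim K\ge m$, no other sets give equality in the third.
\end{cor}

\begin{proof}
For $m\le j\le n$, put
$$
\sigma_j=\binom{n-m}{j-m}^{-1}\sum_{|S|=j}V_m(K|\R^S),\qquad
\rho_j=\binom nj^{-1}\sum_{|S|=j}\frac{V_m(K|\R^S)^2}{V_m(C^j)^2}.
$$
For $j>m$, apply Theorems~\ref{upper} and~\ref{main} in each $\R^S$ with $|S|=j$, and add. Each set of $j-1$ indices lies in $n-j+1$ such sets $S$, so $\sigma_j\le\sigma_{j-1}$ and $\rho_j\ge\rho_{j-1}$. The first and third inequalities are $\sigma_n\le\sigma_l$ and $\rho_l\le\rho_n$, and the second is the Cauchy-Schwarz inequality.

Equality in the first forces $\sigma_n=\sigma_{n-1}$, and equality in the third forces $\rho_n=\rho_{n-1}$, so the equality conditions of the theorems apply. That the sets named give equality is checked directly.
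\end{proof}

We can also answer \cite[Problem~7.1]{CGG}, which asks for a reverse Cauchy-Schwarz inequality. Its connection with \eqref{uppereq} was observed in \cite[Section~6]{CGG}.

\begin{cor}
If $1\le m\le n-1$ and $K$ is a compact convex set in $\R^n$, then
$$
\sum_{i=1}^nV_m(K|e_i^\perp)^2\le\frac1{n-m}\left(\sum_{i=1}^nV_m(K|e_i^\perp)\right)^2.
$$
\end{cor}

\begin{proof}
By Lemma~\ref{theta} and Theorem~\ref{formula}, $V_m(K|e_i^\perp)\le V_m(K)$. So the left-hand side is at most $V_m(K)\sum_iV_m(K|e_i^\perp)$, and \eqref{uppereq} applies.
\end{proof}

The constant in Theorem~\ref{main} can be computed from
$$
V_m(C^n)=\frac{2^{m+1}n!}{\sqrt\pi\,(m!)^2(n-m-1)!}\int_0^\infty e^{-(m+1)t^2}(\operatorname{erf}t)^{n-m-1}\,dt,\qquad n>m,
$$
and $V_m(C^m)=2^m/m!$. The first formula is due to Betke and Henk \cite{BH} and also follows from \eqref{key} and \eqref{crosstail}. For example, $c(3,1)=0.4605\ldots$, the value predicted in \cite{CGG}, and $c(4,2)=4/9$. In both cases \cite[Theorem~6.1]{CGG} gives $4/\pi^2=0.4052\ldots$.

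Theorem~\ref{main} implies that
\begin{equation}\label{power}
\left(\frac1n\sum_{i=1}^nV_m(K|e_i^\perp)^r\right)^{1/r}\le\frac{V_m(C^{n-1})}{V_m(C^n)}\,V_m(K)
\end{equation}
for $0<r\le2$. No larger exponent is valid for all $m$. Indeed, if $m=n-1$ and $K\subset e_n^\perp$, the two sides are $n^{-1/r}V_m(K)$ and $n^{-1/2}V_m(K)$.

Finally, the restriction $m\le n-2$ in the equality condition of Theorem~\ref{main} cannot be removed. The tetrahedron spanned by four alternate vertices of $[-1,1]^3$ has $V_2=4\sqrt3$, and its three coordinate projections have area $4$. It therefore gives equality in \eqref{maineq} for $n=3$ and $m=2$, although it is not among the equality cases listed in \cite[Theorem~3.5]{CGG}.

\section{Open problems}\label{problems}

\begin{prob}
{\em For given $n$ and $m\le n-2$, what is the largest exponent $r$ for which \eqref{power} holds for all compact convex sets in $\R^n$?}
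\end{prob}

Inequality \eqref{refined} improves on Theorem~\ref{main} when the numbers $V_m(K|e_i^\perp)$ are unequal and $m\le n-2$. We do not know the best bound when each of these numbers is prescribed.

\begin{prob}
{\em Suppose that $V_m(K|e_i^\perp)=V_m\left((D_xC^n)|e_i^\perp\right)$ for some $x\in\R^n_+$ and all $i$. Must $V_m(K)\ge V_m(D_xC^n)$?}
\end{prob}

\end{document}
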